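# Spin strings and the hopping conductivity of disordered spin-incoherent wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a disordered spin-incoherent Luttinger liquid, localized charges hop by trading energy with a hot spin chain whose bandwidth $W$ is far below the temperature $T$. Existing estimates treat this exchange as local. However, a charge that tunnels a distance $r$ drags $r$ spins across the random exchange couplings. We prove that the resulting line shape is Gaussian, with variance proportional to $r$. We then prove two-sided bounds on the d.c. resistivity of the hopping network of an infinite wire, including all rare regions. The predicted conductivity $e^{-2T_0/W}$, where $T_0$ is a charge energy scale, is replaced by an activated law $e^{-T_0/2T}$ that does not involve $W$. Above $T\sim\sqrt{T_0W}$ this gives way to a plateau with exponent of order $\sqrt{T_0/W}$. For phonons, the predicted $T^{-3/4}$ exponent holds for a strictly band-limited bath. A multi-quantum tail changes it to $T^{-3/5}$, up to a logarithm, and opens an activated regime.

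## I. Introduction

Strong repulsion in a quantum wire makes the spin bandwidth $W$ much smaller than the charge bandwidth $W_c$. For $W\ll T\ll W_c$ the wire is a spin-incoherent Luttinger liquid (SILL) [2]. Disorder localizes its charge excitations, and in an isolated wire the spins must then supply the energy for hopping.

Parameswaran and Gopalakrishnan [1] estimated the resulting transport, assuming that the spins absorb at most $W$ per hop. They found the conductivities

$$
\sigma_{\rm sp}\sim e^{-2W_c/\xi_qW},\qquad 
\sigma_{\rm int}\sim (W/W_c)^{2W_c/\xi_pT},\qquad 
\kappa_{\rm ph}\sim e^{-bW_c/(\xi_pWT^3)^{1/4}} \tag{1}
$$

for single-charge hops, collective hops and phonon hops. Here $\xi_q$ and $\xi_p$ are the charge and phonon localization lengths, and $b$ is a constant. They concluded that the spin scale controls the dynamics throughout the SILL regime.

Two effects are missing from this picture. First, electrons in a wire keep their order. A tunneling charge therefore displaces every electron between the ends of the hop, and a whole string of spins sees new exchange couplings. Second, an infinite wire is controlled by its rare bottlenecks. We treat both effects and find, for the charge resistivity $\varrho$,

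$$
\ln\varrho\asymp\max\Big\{\frac{T_0}{T},\ \sqrt{\frac{T_0}{W_*}}\Big\},\qquad 
T_0=\frac{W_c}{\xi_q},\quad W_*=g\sqrt{\xi_q}. \tag{2}
$$

Here $g$ is the strength of the exchange disorder, and $\asymp$ means equality up to constant factors. Where the first term dominates, $\ln\varrho\sim T_0/2T$ with this exact coefficient. Our results are theorems about the golden-rule resistor network, the level of description used in Ref. [1]. We do not derive that network from unitary dynamics.

The closest later work is by Protopopov and Abanin [3]; see also the review [4]. For the strongly disordered Hubbard chain at infinite temperature, they took a local spin spectral function $e^{-|\omega|/W}$, optimized a typical hop, and obtained a square-root exponent. In one dimension, however, local spectral tails fall at least as fast as $e^{-c(|\omega|/W)\ln(|\omega|/W)}$ [5]. We show that such a local bath misses the square-root law by a divergent factor in the exponent, whereas the string attains it. We also establish the law for the d.c. resistivity at finite temperature, and identify where rare regions override it.

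For a perfect bath, activated transport due to rare voids was found by Kurkijärvi [6], and the optimal void by Raikh and Ruzin [7]. Caputo and Faggionato [8] proved Arrhenius bounds. We use the Raikh–Ruzin void; what is new is that a bath far narrower than $T$ can saturate the bound it gives. We also borrow the ordered-spin description of Refs. [9], the Gaussian rate theory of Marcus [10], and the language of work statistics [11]. Multi-quantum hopping in a different bath was studied in Ref. [12].

Section II defines the model. Section III gives the line shape and a general theorem on narrow-bath networks. Sections IV and V apply these to charge and energy transport, and Sec. VI discusses their scope. The two main proofs are in the appendices.

## II. Hopping network and microscopic model

### A. The network

We set $\hbar=k_B=1$ and $\beta=1/T$, and measure length in units of the electron spacing. Localized states, or *sites*, $(x_i,\varepsilon_i)$ form a Poisson process of intensity $\nu|\varepsilon|^\alpha$. Following Ref. [1], there are two cases:

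- **Charge:** $\alpha=0$, $\varepsilon\in\mathbb R$, $\xi=\xi_q$, $\nu=1/W_c$.
- **Phonons:** $\alpha=3$, $\varepsilon>0$, $\xi=\xi_p$, $\nu\sim W_c^{-4}$.

Dropping a common power-law prefactor, the Miller–Abrahams conductance [13] for $x_i<x_j$ is

$$
G_{ij}=e^{-2(x_j-x_i)/\xi}\,b_{ij}\,p_{ij}. \tag{3}
$$

The factor $p_{ij}\in[0,1]$ is the probability that the spins absorb $\omega=\varepsilon_i-\varepsilon_j$. For charge, $b_{ij}=f(\varepsilon_i)[1-f(\varepsilon_j)]$, with $f$ the Fermi function. For phonons, $b_{ij}=(\varepsilon/T)^2n_B(1+n_B)$, evaluated at the mean of the two energies.

We use scaled variables $X=2x/\xi$ and $y=\varepsilon/T$. The intensity becomes $\lambda|y|^\alpha$, with $\lambda=\nu\xi T^{\alpha+1}/2$. Writing $\bar y=(|y_i|+|y_j|)/2$, both occupation factors obey

$$
\tfrac14e^{-\bar y-|\Delta y|}\le b_{ij}\le\min\{1,\ (1+\bar y)^2e^{-\bar y+|\Delta y|}\}. \tag{4}
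$$

Let $R_L$ be the resistance between contacts that short all sites with $X\le0$ and all sites with $X\ge L$. A bound on the resistivity $\varrho$ means an almost sure bound on both $\liminf R_L/L$ and $\limsup R_L/L$. Asymptotic statements refer to a sequence of parameter values, with $L\to\infty$ taken first.

### B. The spin string

In a pinned Wigner solid, label the spins by the order of their electrons. The spin Hamiltonian is

$$
H=\sum_mJ_mO_m,\qquad O_m=\mathbf S_m\cdot\mathbf S_{m+1}.
$$

Pinning strains the solid, so the exchange is random and is tied to position. We take $J_m=\bar J+g\zeta_m\in[0,W]$, where the $\zeta_m\in[0,1]$ are independent and identically distributed (i.i.d.) without atoms.

A localized charge is an extra electron, and it inserts a core bond $J_*\in[0,W]$. When it moves from $k=\lfloor x_i\rfloor$ to $l=\lfloor x_j\rfloor$, the couplings change as

$$
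(\dots,J_{k-1},J_*,J_k,\dots,J_{l-1},J_l,\dots)\ \to\ (\dots,J_{k-1},J_k,\dots,J_{l-1},J_*,J_l,\dots). \tag{5}
$$

Call the final Hamiltonian $H'$. The tunneling term acts as the identity on the ordered spins. To second order in the tunneling amplitude, the spins therefore absorb energy according to

$$
P(d\omega)=\sum_{n,n'}\frac{e^{-\beta E_n}}{\mathcal Z}\,|\langle n'|n\rangle|^2\,\delta(\omega-E'_{n'}+E_n)\,d\omega , \tag{6}
$$

where $n$ and $n'$ label eigenstates of $H$ and $H'$. We resolve energies on the scale $W$:

$$
p_{ij}=P([\omega-C_0W,\ \omega+C_0W]), \tag{7}
$$

with $C_0$ a fixed, sufficiently large number. If $H'=H$, Eq. (7) is the band-limited bath of Ref. [1]. The only added ingredient is the shift (5).

## III. Hopping with a narrow bath

### A. Line shape

For two coupling sequences $J,J'$ bounded by $W$ and differing on finitely many bonds, define

$$
V=\tfrac3{16}\sum_m(J'_m-J_m)^2,\qquad \bar\omega=\int\omega\,P(d\omega).
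$$

**Proposition 1.** *There are absolute constants $c,C,C_0$ such that the following hold for $\beta W\le c$.*

*(i) $|\beta\bar\omega+\ln(\mathcal Z'/\mathcal Z)|\le C\beta^2V$.*

*(ii) For $0\le s\le c/W$ and $t>0$, $\ P(|\omega-\bar\omega|\ge t)\le2e^{-st+Cs^2V}$.*

*(iii) If $V\ge C_0^2W^2$ and $|\omega-\bar\omega|\le cV/W$, then*

$$
P([\omega-C_0W,\omega+C_0W])\asymp\frac W{\sqrt V}\exp\Big\{-\frac{(\omega-\bar\omega)^2}{2V}\Big[1+O\Big(\beta W+\frac{W|\omega-\bar\omega|}{V}\Big)\Big]\Big\}.
$$

The proof is in Appendix A. It makes no assumption about ergodicity of the spin chain.

For a long hop of length $r$, Eq. (5) gives $V\simeq\frac38\mathrm{Var}(J)\,r$. The cost of the hop is then roughly $2r/\xi+\omega^2/2V$. At total cost $z$ it can span $r\sim\xi z$ and transfer an energy $\sim g\sqrt\xi\,z=W_*z$. The available energy thus grows in proportion to the cost.

### B. Resistivity of the network

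We describe a general bath by its *reach* $h(z)$, the scaled energy that it can absorb at cost $z$. We require $h$ to be nondecreasing and $h(z)/z$ to be nonincreasing. Two exponents then compete.

The first comes from voids. A diamond $2|X|+|y|<z$ is empty with probability $e^{-I(z)}$, where

$$
I(z)=\frac{\chi\lambda z^{\alpha+2}}{(\alpha+1)(\alpha+2)},
$$

with $\chi=2$ for charge and $\chi=1$ for phonons. The function $z-I(z)$ is largest at $z_0$, where it equals $z_A$:

$$
z_0=\Big(\frac{\alpha+1}{\chi\lambda}\Big)^{1/(\alpha+1)},\qquad z_A=\frac{\alpha+1}{\alpha+2}\,z_0. \tag{8}
$$

The second, $z_P$, is the cost at which a site acquires of order one partner:

$$
\lambda z_P^{\alpha+1}h(z_P)=1. \tag{9}
$$

Put $Z=\max(z_A,z_P)$ and $N=Z/h(Z)$. We assume the following along the sequence of parameters.

**(H0)** $N\to\infty$ and $\ln N=o(Z)$.

**(H1)** There is a constant $A$ such that, for every $z\ge1$, a hop with $|\Delta X|\le z$ and $|\Delta y|\ge Ah(z)$ has $p_{ij}\le e^{-z}$.

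**(H2)** For each small $\delta>0$ there is $a>0$ such that the following eventually holds for all $\Lambda\ge Z$. With $d=\delta\Lambda$, the intervals $[md,md+\delta d]$, $m\in\mathbb Z$, can be labeled active or inactive. The labels are i.i.d., are independent of the sites, and are inactive with probability at most $e^{-\Lambda}$. Every hop that passes over an active interval and has $|\Delta y|\le ah(\Lambda)$ obeys $p_{ij}\ge e^{-\delta(\Lambda+|\Delta X|)}$.

The inactive intervals allow for rare stretches where the exchange is nearly uniform.

**Theorem 1.** *Under (H0)–(H2), $\ln\varrho\asymp Z$. If also $z_P/z_A\to0$, then $\ln\varrho=(1+o(1))z_A$. The lower bounds on $\varrho$ need only (H0) and (H1).*

The proof is in Appendix B.

### C. Local baths

For comparison, consider line shapes $p_{ij}=S(v)$, with $v=|\omega|/W$, that do not depend on hop length. The band-limited bath is $S=\mathbf 1_{v\le1}$. A bath has *tail* $\varphi$ if

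$$
C^{-1}e^{-C\varphi(v)}\le S(v)\le Ce^{-\varphi(v)/C}.
$$

Substitution verifies (H1) and (H2), with all intervals active, for the following reaches:

| Bath | $Th(z)/W$ |
|---|---|
| band-limited | $1$ |
| $\varphi=v^\gamma$, $\gamma\ge1$ | $z^{1/\gamma}$ |
| $\varphi=v\ln(e+v)$ | $z/\ln(e+z)$ |

In each case (H0) holds when $T/W\to\infty$ and $\ln(T/W)=o(Z)$.

The last tail is the slowest that locality allows in one dimension [5]. It also describes a sum of a Poisson number of quanta, each uniform in $[-W,W]$, resolved to within $\pm W$. Reaching $vW$ takes at least $v-1$ quanta, which gives the upper bound. With $k=\lceil2v\rceil+1$ quanta the sum lands in the window with probability at least $C^{-k}$, which gives the lower bound. So even a flat band of width $W$ has this tail once independent multi-quantum processes are kept.

## IV. Charge transport

### A. Hopping assisted by the string

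Let $T_0=1/(\nu\xi)$, $W_*=g\sqrt\xi$ and $T_*=\sqrt{T_0W_*}$.

**Theorem 2.** *Consider the charge network (3) with the line shape (5)–(7). Suppose $\xi\ge1$ and $W_*\ge c_*W$ for a fixed $c_*>0$. Let $T/W_*\to\infty$, with $\ln(\xi T/W)=o(\max\{T_0/T,\sqrt{T_0/W_*}\})$. Then*

$$
\ln\varrho\asymp\max\Big\{\frac{T_0}T,\sqrt{\frac{T_0}{W_*}}\Big\},
$$

*with constants depending only on $c_*$ and the law of $\zeta_m$. If also $T/T_*\to0$, then*

$$
\ln\varrho=(1+o(1))\,\frac{T_0}{2T}. \tag{10}
$$

At fixed $\xi$ and $g/W$, the hypotheses hold throughout $W\ll T\lesssim T_0$.

*Proof.* Take $h(z)=W_*z/T$. Since $\lambda=T/2T_0$, we have $z_A=T_0/2T$, $z_P=\sqrt{2T_0/W_*}$ and $N=T/W_*$. Thus (H0) holds.

Equation (5) gives $V\le g^2(l-k)+W^2$. Next, delete the bonds $J_*,J_k,J_l$ from both sequences in Eq. (5). The two results consist of the same open chains, so $|\ln(\mathcal Z'/\mathcal Z)|\le C\beta W$. Using Proposition 1(i),

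$$
V\le CW_*^2(1+|\Delta X|),\qquad|\bar\omega|\le C(W+\beta V). \tag{11}
$$

For (H1), let $|\Delta X|\le z$ and $|\omega|\ge AW_*z$. Then $V\le CW_*^2z$ and $|\bar\omega|+C_0W\le CW_*z$. Proposition 1(ii) with $s=cc_*/W_*$ gives

$$
p_{ij}\le2e^{-cc_*(A-C)z+Cz},
$$

which is at most $e^{-z}$ for large $A$.

For (H2), an interval of scaled length $\delta^2\Lambda$ contains in its interior $n=\lfloor\delta^2\Lambda\xi/8\rfloor$ disjoint pairs of consecutive bonds. Call it active if at least half of these pairs have $|\zeta_{m+1}-\zeta_m|\ge\upsilon$. It is inactive with probability at most

$$
2^n\Pr(|\zeta_1-\zeta_2|<\upsilon)^{n/2}.
$$

The law has no atoms, so a small $\upsilon(\delta)$ makes this at most $e^{-\Lambda}$. Different intervals involve different bonds, so their labels are i.i.d.

A hop over an active interval has $V\ge c_\delta W_*^2\Lambda$. If $|\omega|\le aW_*\Lambda$ with $a$ small, Eq. (11) shows that Proposition 1(iii) applies, and that

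$$
\frac{(\omega-\bar\omega)^2}V\le\frac{3a^2}{c_\delta}\Lambda+O(1)+C\frac{W_*^2}{T^2}|\Delta X|\le\frac\delta4(\Lambda+|\Delta X|).
$$

The prefactor obeys $W/\sqrt V\ge c(\xi|\Delta X|)^{-1/2}$, and $\ln\xi=o(\Lambda)$. This proves (H2), and Theorem 1 completes the proof. ∎

### B. Comparison with local baths

For $T\gg W$, Theorem 1 gives the following plateau exponents:

| Bath | $z_P$, up to constants |
|---|---|
| band-limited | $T_0/W$ |
| tail $v^\gamma$ | $(T_0/W)^{\gamma/(\gamma+1)}$ |
| tail $v\ln v$ | $[(T_0/W)\ln(T_0/W)]^{1/2}$ |
| spin string | $(T_0/W_*)^{1/2}$ |

The first line proves the scaling of $\sigma_{\rm sp}$ in Eq. (1) for the bath assumed there. The third is the best that a local one-dimensional bath can achieve, since the lower bound on $\varrho$ uses only an upper bound on the tail. The string improves on it by a factor $[(W_*/W)\ln(T_0/W)]^{1/2}$ in the exponent.

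The string also outperforms the collective estimate $\sigma_{\rm int}$, whose exponent is $(2W_c/\xi_pT)\ln(W_c/W)$. Fix the localization lengths and $g/W$. The exponent in Theorem 2 is then parametrically smaller than both charge exponents in Eq. (1) throughout

$$
W\ll T\ll\sqrt{WW_c}\,\ln(W_c/W). \tag{12}
$$

This window contains the conductivity minimum predicted in Ref. [1] near $T\sim W\ln(W_c/W)$. There, Eq. (10) gives an activated rise instead.

## V. Energy transport

A phonon is neutral and drags no string, so its line shape is local. Define

$$
E_p=(\nu\xi_p)^{-1/4},\qquad Q=\frac{E_p^4}{WT^3}.
$$

Then $\lambda=T^4/2E_p^4$, and Eq. (8) gives $z_A=\frac45\,8^{1/4}E_p/T$. Solving Eq. (9) for each reach in Sec. III C and applying Theorem 1 gives the following result.

**Theorem 3.** *Let $T/W\to\infty$ with $\ln(T/W)=o(Z)$. The thermal resistivity of the phonon network obeys $\ln\varrho\asymp\max\{E_p/T,\ z_P\}$, where*

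$$
z_P\asymp\begin{cases}Q^{1/4}&\text{for the band-limited bath},\\ Q^{\gamma/(4\gamma+1)}&\text{for tail }v^\gamma,\\ (Q\ln Q)^{1/5}&\text{for tail }v\ln v.\end{cases}
$$

*When $z_P\ll E_p/T$,*

$$
\ln\varrho=(1+o(1))\,\tfrac45\,8^{1/4}\,E_p/T .
$$

The first case is the $T^{-3/4}$ law in Eq. (1). Reference [1] obtained it by dividing the spectrum into independent shells of width $W$. In an infinite wire each such shell is insulating on its own. A gap of scaled length $s$ has resistance $\sim e^s$ but probability $e^{-s/\ell}$ with $\ell\gg1$, so the mean resistance diverges [8]. The law survives because the current moves between shells to avoid these gaps, as the construction in Appendix B shows.

The law does depend on the sharp band edge. With the multi-quantum tail, the exponent scales as $T^{-3/5}$ up to a logarithm. It becomes activated and independent of $W$ for $W\ll T\ll[WE_p/\ln(E_p/W)]^{1/2}$.

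## VI. Discussion

Reference [1] argued that super-universality, the independence of observables from the spin scale, fails for transport in the disordered SILL. In the hopping network we find that it is restored, at exponential accuracy, for $W_*\ll T\ll T_*$. The dominant voids must be crossed by hops of length $\sim\xi T_0/T$. Strings this long exchange enough energy for the current to reach the best crossing of each void, so the narrow bath does as well as a perfect one. The spin scale returns above $T_*$, through the square-root plateau.

Several limitations should be kept in mind.

1. The golden rule, the Miller–Abrahams occupation factors and the energy resolution (7) define our model. Treating the tunneling as sudden is physically motivated by the estimate $r/v_c\sim Z/T_0\ll1/W$, where $v_c\sim\xi T_0$ is the charge velocity.
2. Collective hops are not included. They may dominate above the window (12), and we have compared only with their published estimate.
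3. The activation energies are exact, but the plateau exponents are fixed only up to constants.
4. The charge line shape is derived from the Heisenberg chain, whereas the phonon line shape is an input.
5. Theorem 3 concerns the phonon channel alone. Heat carried by the spins themselves, estimated in Ref. [1] as $W^3/T^2$, would exceed it when the hopping exponent is large.

The mechanism suggests an experimental test. On a fully polarized spin state, $H$ and $H'$ act as the same constant, so the string absorbs no energy. We therefore expect a large positive magnetoresistance once the Zeeman energy exceeds $T$.

## Appendix A: Proof of Proposition 1

Set $W=1$, and let $\tau$ be the normalized trace on a finite chain. We use a high-temperature cluster expansion, of the kind applied to quantum large deviations in Ref. [14].

**Analyticity.** For complex $|a_m|,|b_m|\le r_0$, consider

$$
\Phi(a,b)=\ln\tau\big(e^{\sum a_mO_m}e^{\sum b_mO_m}\big).
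$$

Expand both exponentials and group terms by the set of bonds that occur. The trace factorizes over maximal runs of consecutive bonds, since different runs act on disjoint spins. A run of length $n$ has weight at most $(e^{2r_0}-1)^n$, and depends only on its own variables.

For a small absolute $r_0$, the Kotecký–Preiss theorem [15] expresses $\Phi$ as an absolutely convergent sum over clusters of runs. The clusters containing both bonds $m$ and $n$ have total absolute weight at most $Ce^{-|m-n|}$. Cauchy's estimate on the polydisc of radius $r_0/2$ then gives

$$
|\partial_{b_m}\partial_{b_n}\Phi|\le Ce^{-|m-n|}. \tag{A1}
$$

**Cumulants.** Let

$$
F(s)=\ln\int e^{s\omega}P(d\omega)=\ln\frac{\tau(e^{-(\beta+s)H}e^{sH'})}{\tau(e^{-\beta H})},
$$

with $s$ and $\beta$ complex and of modulus at most $r_0/4$. Put

$$
\phi(t)=\Phi\big(-(\beta+s)J,\ s[J+t(J'-J)]\big).
$$

At $t=0$ the two exponents commute, so $F(s)=\phi(1)-\phi(0)$. Duhamel's formula and cyclicity of the trace give $\phi'(0)=s\langle H'-H\rangle_\beta=s\bar\omega$. Equation (A1) and the Cauchy–Schwarz inequality give $|\phi''|\le C|s|^2V$. Hence

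$$
|F(s)-s\bar\omega|\le C|s|^2V. \tag{A2}
$$

The expansion also shows that $F$ converges as the chain length grows. Everything below uses only $F$, so it applies to the infinite chain.

Since $F(-\beta)=\ln(\mathcal Z'/\mathcal Z)$, Eq. (A2) proves (i). Chernoff's bound proves (ii).

At $\beta=0$ we have $F''(0)=\tau[(H'-H)^2]=V$, because $\tau(O_m)=0$ and $\tau(O_mO_n)=\frac3{16}\delta_{mn}$. Applying Cauchy's estimate to (A2) in $s$ and $\beta$ gives, on a smaller polydisc,

$$
F''(s)=V[1+O(|s|+|\beta|)],\qquad|F'''(s)|\le CV. \tag{A3}
$$

**Local estimate.** For $|\omega-\bar\omega|\le cV$, there is a real $s$ with $F'(s)=\omega$ and $|s|\le2|\omega-\bar\omega|/V$. The tilted measure $P_s(d\omega')=e^{s\omega'-F(s)}P(d\omega')$ has mean $\omega$ and variance $v=F''(s)\in[V/2,3V/2]$.

By (A3), its centered characteristic function $\psi$ obeys

$$
|\psi(t)-e^{-vt^2/2}|\le CV|t|^3e^{-vt^2/4}\qquad(|t|\le t_0),
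$$

for an absolute $t_0$. Esseen's smoothing inequality [16] bounds the distance between the distribution function of $P_s$ and the matching Gaussian by

$$
\frac1\pi\int_{-t_0}^{t_0}\frac{|\psi(t)-e^{-vt^2/2}|}{|t|}\,dt+\frac{24}{\pi t_0\sqrt{2\pi v}}\le\frac{C_1}{\sqrt V}.
$$

For $V\ge C_0^2$, the Gaussian mass of $[\omega-C_0,\omega+C_0]$ is at least $C_0/(5\sqrt V)$. Taking $C_0\ge20C_1$, the $P_s$-mass of this window is therefore $\asymp V^{-1/2}$.

Undoing the tilt multiplies the mass by $e^{F(s)-s\omega}$, up to a bounded factor. Finally, (A3) gives

$$
s\omega-F(s)=\int_0^stF''(t)\,dt=\frac{(\omega-\bar\omega)^2}{2V}[1+O(|s|+\beta)].
$$

This proves (iii). ∎

## Appendix B: Proof of Theorem 1

We use two standard facts. The resistance $R_L$ is at most that of any path between the contacts. Also, $R_L\ge U^2/\sum_{\{i,j\}}G_{ij}(\phi_i-\phi_j)^2$ for any potential $\phi$ equal to $0$ and $U$ on the two contacts. Expected sums over sites are computed as integrals against the intensity, by the Mecke formula [17].

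### 1. Upper bound on the resistivity

Fix $\delta\le1/100$. We will choose $M$ large depending on $\delta$, and then $K\ge1$ large. Set

$$
\Lambda=\max(z_0,Kz_P),\qquad d=\delta\Lambda .
$$

In this subsection $C$ denotes absolute constants.

**Strip.** Write $\mu(\mathcal B)=\int_{\mathcal B}\lambda|y|^\alpha dy$. We keep only the sites with $y$ in an interval $\mathcal B$, chosen in one of two ways.

- (a) In general, take $\mathcal B=[\Lambda,Y]$ with $\mu(\mathcal B)=2$.
- (b) If $\Lambda=z_0$, we may instead take $[-Y,Y]$ for charge or $[\delta\Lambda,Y]$ for phonons, with $\mu(\mathcal B)=1+8\delta$.

Since $\lambda\Lambda^{\alpha+1}\ge(\alpha+1)/\chi$, both choices have $Y\le5\Lambda$. The intensity on $\mathcal B$ is at least $\lambda d^\alpha$.

**Cells.** Let $\eta_0=M/[(1-\delta)\lambda d^{\alpha+1}]$, which stays bounded along the sequence. The length of $\mathcal B$ is at least $1/[\lambda(5\Lambda)^\alpha]$, and this exceeds $\eta_0$ for large $\Lambda$. We can therefore cut $\mathcal B$ into $n$ equal rows of height $\eta\in[\eta_0,2\eta_0]$. Since $\lambda\Lambda^{\alpha+1}h(\Lambda)\ge K^{\alpha+1}$, a large $K$ ensures $2\eta\le ah(\Lambda)$.

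Column $m$ is the interval $(md+\delta d,\,md+d)$. Its *guard* is $[md,\,md+\delta d]$. A cell in row $k$ contains on average

$$
M_k=(1-\delta)\,d\,\mu(\text{row }k)\ge M
$$

sites. As $\sum_kM_k\le2d$, we have $n\le\Lambda$.

Call a cell *occupied* if it contains a site and its guard is active, and choose one site in each occupied cell. Columns are i.i.d., and a guard is inactive with probability at most $e^{-\Lambda}\le e^{-\sum_kM_k}$. For large $M$, any finite set $\mathcal C$ of cells therefore obeys

$$
\Pr(\text{no cell of }\mathcal C\text{ is occupied})\le\prod_{\mathcal C}2e^{-M_k}\le\prod_{\mathcal C}e^{-(1-\delta)M_k}. \tag{B1}
$$

**Bricks.** Consecutive occupied cells $m<m'$ in row $k$ define a *brick* $[m,m']\times[k,k+1]$, made of $l=m'-m$ unit squares. Let $y_k$ be the minimum of $|y|$ in the row. Call the brick *$z$-open* if $ld+y_k\le z$.

Suppose that two $z$-open bricks touch. In the same row, they share an endpoint. In adjacent rows, an endpoint of one lies within the span of the other, so it is in a different column from at least one endpoint of that other brick. We link these two sites.

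Every such link, and every hop along a $z$-open brick, passes over an active guard. It has $|\Delta y|\le2\eta$ and $|\Delta X|+\bar y\le z+d+2\eta$. By Eq. (4) and (H2), its resistance is at most

$$
e^{(1+\delta)z+3\delta\Lambda}. \tag{B2}
$$

**Crossings.** The rows with $y_k\le z-2d$ are consecutive; call their union $\mathcal B_z$. Consider a rectangle $w$ squares wide in these rows. We claim that

$$
\Pr(\text{no left-right crossing by }z\text{-open squares})\le w\,e^{-(1-\delta)^3I_{\mathcal B}(z-2d)}, \tag{B3}
$$

where $I_{\mathcal B}(z)=\int_{\mathcal B}\lambda|y|^\alpha(z-|y|)_+\,dy$. The claim is trivial if $\mathcal B_z$ is empty.

If there is no crossing, planar duality gives a chain of distinct closed bricks, each touching the next, from the bottom row to the top row. The chain meets every row. A closed brick of length $l$ has $l-1>(z-y_k-d)/d$ unoccupied interior cells, and distinct bricks have disjoint interiors. By (B1), a given chain has probability at most

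$$
\exp\Big[-(1-\delta)^2\sum_{k\in\mathcal B_z}M_k\frac{z-y_k-d}d\Big]\prod_{\rm bricks}e^{-\delta(1-\delta)M(l-1)}.
$$

The first factor is at most the exponential in (B3).

The first brick has at most $w(l+1)$ positions. A brick of length $l'$ can touch one of length $l$ in at most $3(l+1)(l'+1)$ ways. Choose $M$ so that

$$
\sum_{l\ge2}3(l+1)^2e^{-\delta(1-\delta)M(l-1)}\le\tfrac12 .
$$

Summing over all chains then proves (B3).

**Gluing.** Call the pair of columns $(2m,2m+1)$ a *post* if all its cells are occupied. Posts occur independently, with probability

$$
q\ge(1-e^{-\Lambda})^2(1-e^{-M})^{2n}\ge e^{-\delta\Lambda}
$$

for large $M$. Every square of a post that lies in $\mathcal B_z$ is $z$-open.

For two successive posts, consider the rectangle spanning both, of width $w=2j+1$. Let $z$ be the least positive integer for which it has a $z$-open crossing in $\mathcal B_z$. Neighboring crossings can be joined inside their common post, at the larger of their two levels.

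This produces an infinite walk, with at most $6wn$ hops charged to each rectangle and each bounded by (B2). Erasing loops only lowers its resistance. The ergodic theorem and (B3) give

$$
\varrho\le6ne^{3\delta\Lambda}\sum_{j,z\ge1}(2j+1)\,e^{(1+\delta)z}\min\Big\{(1-q)^{j-1},\ (2j+1)e^{-(1-\delta)^3I_{\mathcal B}(z-1-2d)}\Big\}.
$$

Use $\min(s,t)\le s^\delta t^{1-\delta}$. The sum over $j$ is then at most $C(\delta q)^{-3}$. Beyond $Y$, the function $I_{\mathcal B}$ has slope $\mu(\mathcal B)$, and $(1-\delta)^4\mu(\mathcal B)\ge1+2\delta$. The tail of the sum over $z$ is therefore geometric. For large $\Lambda$ we obtain

$$
\ln\varrho\le\max_{0\le z\le Y}[z-I_{\mathcal B}(z)]+C\delta\Lambda. \tag{B4}
$$

Choice (a), with $\delta$ fixed, gives $\ln\varrho\le C\Lambda=O(Z)$.

If $z_P/z_A\to0$, then for each $\delta$ we eventually have $\Lambda=z_0$, so choice (b) is available. It gives $I_{\mathcal B}(z)\ge I(z)-\delta^4z$ for $z\le Y$, and hence $\ln\varrho\le z_A+C\delta z_0$. Since $\delta$ is arbitrary, $\ln\varrho\le(1+o(1))z_A$.

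### 2. Lower bound on the resistivity

Fix a level $z\asymp Z$, and put $u=|\Delta X|+\bar y$. Call a pair *strong* if $u<z$ and $|\Delta y|<Ah(z)$. Every other pair obeys the uniform bound

$$
G_{ij}\le\bar G_{ij}\equiv e^{-(1-o(1))\max(z,u)}. \tag{B5}
$$

To see this, let $v=\max(z,u)$. If $|\Delta y|\ge Ah(v)$, use (H1). Otherwise $v=u$, since the pair is not strong, and Eq. (4) gives $G_{ij}\le(1+v)^2e^{-v+Ah(v)}$. Here $h(v)/v=O(1/N)\to0$.

Equations (8) and (9) imply $\lambda Z^{\alpha+2}\le CZ+N=e^{o(Z)}$. Pairs with $u\le v$ whose span meets a given unit interval have total intensity at most $C(\lambda v^{\alpha+2})^2$. Integrating over the non-strong pairs that meet this interval,

$$
\iint(z+u)^2\,\bar G\le e^{-(1-o(1))z}. \tag{B6}
$$

**Case $Z=z_A$.** Take $z=z_0$. The diamonds $2|X-mz|+|y|<z$, $m\in\mathbb Z$, are disjoint. Each is empty independently with probability $q=e^{-I(z)}$.

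Let $\phi_i$ be the number of centers of empty diamonds that lie in $(0,L)$ and to the left of $X_i$. The total potential drop is $U\sim qL/z$.

A pair spanning the center of an empty diamond has

$$
|\Delta X|\ge\tfrac12(z-|y_i|)+\tfrac12(z-|y_j|),
$$

so $u\ge z$ and the pair is not strong. It spans at most $1+u$ centers. The dissipation is thus at most the sum, over empty diamonds, of $(1+u)\bar G_{ij}$ for the pairs spanning each center.

Conditioning on a diamond being empty leaves the process outside it unchanged. By (B6) and the ergodic theorem, the dissipation is asymptotically at most $(qL/z)e^{-(1-o(1))z}$. Therefore

$$
\ln\varrho\ge z_0-I(z_0)-o(Z)=(1-o(1))z_A.
$$

**Case $Z=z_P$.** Take $z=cZ$. The mean number of strong partners of any point is at most

$$
\lambda(2z)^\alpha\cdot2z\cdot2Ah(z)\le2^{\alpha+2}Ac^{\alpha+1}\le\tfrac12
$$

for small $c$. A self-avoiding strong path of $n$ steps from a given point therefore exists with probability at most $2^{-n}$.

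Let $\hat X_i$ be the leftmost position in the strong cluster of site $i$, and put $D_i=X_i-\hat X_i$. Given sites at two specified points $i$ and $j$, a path from one can be split where it visits the other. The path bound then gives $\mathbb E(D_i+D_j)^2\le Cz^2$.

Only sites with $|y|<2z$ have $D_i>0$, so the sum of $D_i$ over a unit length has finite mean. It follows that $U=\inf_{X_i\ge L}\hat X_i\ge L-o(L)$ almost surely.

Let $\phi_i$ be $\hat X_i$ truncated to $[0,U]$. This potential has the required values on the contacts and has no drop across strong pairs. Any other pair has a drop of at most $u+D_i+D_j$, and none unless its span meets $[0,L]$. By (B6) and the ergodic theorem, the dissipation is asymptotically at most $Le^{-(1-o(1))z}$. Hence $\ln\varrho\ge(1-o(1))cZ$.

Together with (B4), these two cases prove Theorem 1. ∎
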